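\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Uniform estimates for the fractional Fokker--Planck equation]{Sharp estimates, uniform in time and in the fractional order, for the time-fractional Fokker--Planck equation with general forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $u_t-\nabla\cdot(\kappa\nabla\partial_t^{1-\alpha}u-\F\partial_t^{1-\alpha}u)=g$ on a bounded open set, where $0<\alpha\le1$ and $\F=\F(t,x)$. For measurable $\kappa$ and a class of forces containing all bounded ones, each $u_0\in L^2(\Omega)$ generates a unique mild solution. When $g=0$ it satisfies $\|u(t)\|\le CE_\alpha(-\lambda_*t^\alpha)\|u_0\|$. Under a condition on spatial regularity only, and for square-integrable $g$, a classical solution exists if and only if either $u_0=0$, or $\alpha>1/2$ and $u_0\in\dot H^{1/\alpha}$. A weighted version of this characterisation covers every $\alpha$. For constant $\kappa$, the time derivatives obey the same bounds as in the absence of a force. The constants are independent of $\alpha$ and of the length of the time interval. The proofs express $u$ as an average of solutions of ordinary parabolic problems.
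\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the initial-boundary value problem
\begin{subequations}\label{prob}
\begin{align}
u_t-\nabla\cdot\bigl(\kappa\nabla\partial_t^{1-\alpha}u-\F\,\partial_t^{1-\alpha}u\bigr)&=g
 &&\text{in }(0,T)\times\Omega,\label{proba}\\
u(0,\cdot)&=u_0&&\text{in }\Omega,\label{probb}\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\label{probc}
\end{align}
\end{subequations}
where $\Omega\subset\mathbb{R}^d$ is bounded and open, $d\ge1$ and $0<\alpha\le1$. Both the diffusivity $\kappa$ and the force $\F$ may depend on $t$ and $x$. The Riemann--Liouville derivative is $\partial_t^{1-\alpha}u=(J^\alpha u)_t$, where
\[
J^\beta u=\omega_\beta*u,\qquad \omega_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}\quad\text{for }\beta>0,
\]
$*$ is the Laplace convolution, and $J^0$ is the identity. Equation \eqref{proba} models subdiffusion in a force field that varies in space and time \cite{HLS}.

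Le, McLean and Stynes \cite{LMS} studied \eqref{prob} for constant $\kappa$ on a $C^2$ domain. They obtained a mild solution when $u_0\in L^2(\Omega)$ and $\F\in W^{2,\infty}$ \cite[Theorem 5.3]{LMS}. For $1/2<\alpha<1$, $u_0\in H^2(\Omega)\cap H^1_0(\Omega)$ and $\F\in W^{1,\infty}$ they obtained a classical solution \cite[Theorem 6.7]{LMS}, and for smoother $\F$ they bounded its time derivatives \cite[Theorem 7.3]{LMS}. They also argued heuristically that the restriction $\alpha>1/2$ is needed.

McLean, Mustapha, Ali and Knio \cite{MMAK1,MMAK2} bounded the $q$th time derivative with the correct powers of $t$ for all $0<\alpha<1$. They assume $\F\in C^{q+1}([0,T];W^{1,\infty})$, and their constants blow up as $\alpha\to1$. (Their equation also contains lower-order terms that we do not consider.) McLean and Mustapha \cite{MM} proved bounds for $u$ and $\nabla u$ that survive the limit $\alpha\to1$, assuming that $\F$, $\F_t$ and their divergences are bounded. Peng and Zhou \cite{PZ} constructed solutions in weighted H\"older spaces, and Fritz \cite{Fritz} treated weak solutions for bounded $\F$ and $u_0\in H_0^1(\Omega)$. The energy arguments of \cite{Fritz,LMS,MM,MMAK1,MMAK2} all end with a fractional Gronwall inequality. This produces a factor such as $E_\alpha(CT^\alpha)$, which grows exponentially with $T$ and, if $C>1$, is unbounded as $\alpha\to0$.

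We avoid this factor altogether. Our results are as follows.
\begin{itemize}
\item Theorem \ref{thm:mild} gives a unique mild solution for all $0<\alpha\le1$ and $u_0\in L^2(\Omega)$, with $\kappa$ merely measurable and $\F$ possibly unbounded. It also gives an energy estimate, positivity, and decay at the rate $E_\alpha(-\lambda_*t^\alpha)$, however large the force. The algebraic rate $t^{-\alpha}$ and the admissible strength of singularities of $\F$ are both sharp (Remark \ref{rem:sharp}).
\item Theorem \ref{thm:classical} determines exactly which data give a classical solution, in a scale of weighted norms, without any regularity of the coefficients in $t$. In the unweighted setting of \cite{LMS}, the condition is that $u_0=0$, or that $\alpha>1/2$ and $u_0\in\dot H^{1/\alpha}$. The accompanying estimate is two-sided and identifies the exact blow-up as $\alpha\to1/2$ (Corollary \ref{cor:classical}).
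\item Theorem \ref{thm:reg} shows, for constant $\kappa$, that the time derivatives satisfy the bounds known for $\F=0$ \cite{McLean}, with constants independent of $\alpha$ and $T$. For fixed $\alpha<1$ it needs only $q$ time derivatives of $\F$ to bound the $q$th derivative of $u$.
\end{itemize}

The method is to evaluate the coefficients along a stable subordinator, solve the resulting ordinary parabolic problem path by path, and average. The underlying stochastic model is known: for regular coefficients, \eqref{proba} governs the law of a time-changed diffusion \cite{HLS,MZ,WMW}. For time-independent operators the construction reduces to the usual subordination formula \cite{BM}. What we add is a form of it that admits rough coefficients and source terms, and that carries weighted estimates from $\alpha=1$ to $\alpha<1$ with no loss in the constant. Krylov and Priola \cite{KP} used random averaging in a similar spirit to show that certain parabolic constants do not depend on the dimension. For equations in Caputo form, which are not equivalent to \eqref{proba} when the coefficients depend on $t$, maximal regularity and decay are treated by other means in \cite{DK,VZ,Zacher}.

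Section \ref{sec:def} fixes the notation and the two notions of solution. Section \ref{sec:prelim} introduces the averaging operator, and Section \ref{sec:sub} applies it to \eqref{prob}. The mild solution, the classical solution and the time derivatives are the subjects of Sections \ref{sec:mild}, \ref{sec:classical} and \ref{sec:reg}, in that order.

\section{Notation and definitions}\label{sec:def}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\Omega)$ and $\|\cdot\|_{L^1}$ for that of $L^1(\Omega)$. The bracket $\langle\cdot,\cdot\rangle$ is the inner product of $L^2$ or the pairing that extends it. Let $\{\phi_k\}$ be an orthonormal basis of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. The space $\dot H^\mu$ has the norm
\[
\|\phi\|_\mu^2=\sum_k\lambda_k^\mu\langle\phi,\phi_k\rangle^2 .
\]
Thus $\dot H^1=H_0^1(\Omega)$, $\|\phi\|_1=\|\nabla\phi\|$, $\|\phi\|_2=\|\Delta\phi\|$ and $\|\phi\|_1^2\le\|\phi\|\,\|\phi\|_2$. If $\Omega$ is convex or has a $C^2$ boundary, then $\dot H^2=H^2(\Omega)\cap H^1_0(\Omega)$.

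The following hypothesis is in force throughout.

\begin{assumption}\label{ass:basic}
The matrix field $\kappa$ and the vector field $\F$ are Borel measurable. There are constants $\kappa_0,\kappa_1>0$, $M\ge0$ and $0\le\theta<1$ such that $\kappa\xi\cdot\xi\ge\kappa_0|\xi|^2$ and $|\kappa\xi|\le\kappa_1|\xi|$ for all $\xi\in\mathbb{R}^d$, and
\begin{equation}\label{formbound}
\|\F(t)\phi\|\le\theta\kappa_0\|\nabla\phi\|+M\|\phi\|\quad\text{for }\phi\in\dot H^1\text{ and }0\le t\le T.
\end{equation}
\end{assumption}

Condition \eqref{formbound} holds for every bounded $\F$. By the Sobolev inequalities it holds for every $\F\in L^\infty(0,T;L^p(\Omega))$ with $p>d$ and $p\ge2$. By Hardy's inequality it holds if $d\ge3$ and $|\F|\le\theta\kappa_0(d-2)/(2|x|)$.

Define the uniformly bounded operators $A(t):\dot H^1\to\dot H^{-1}$ by
\[
\langle A(t)\phi,\psi\rangle=\langle\kappa(t)\nabla\phi-\F(t)\phi,\nabla\psi\rangle .
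\]
With $\nu=(1-\theta)\kappa_0$ and $M_0=M^2/(2\nu)$ we have
\begin{equation}\label{garding}
\langle A(t)\phi,\phi\rangle\ge\tfrac12\nu\|\phi\|_1^2-M_0\|\phi\|^2 .
\end{equation}
For $t>T$ we put $A(t)=A(T)$ and $g(t)=0$.

The letter $C$ denotes a constant that depends only on $\Omega$, on the constants in the assumptions in force, and on the number of time derivatives involved. \emph{It never depends on $\alpha$ or $T$.} Any other dependence is stated. In particular, our upper bounds hold on $(0,\infty)$ whenever the assumptions do.

For a positive function $h\in L^1(0,T)$, let $L^2_h(\dot H^\mu)$ be the space with norm
\[
\|f\|_{h,\mu}^2=\int_0^T\frac{\|f(t)\|_\mu^2}{h(t)}\,dt .
\]
It is contained in $L^1(0,T;\dot H^\mu)$. We call $h$ a \emph{potential} if $h=\omega_\alpha+J^\alpha m$ for some nonnegative $m\in L^1(0,T)$.

\begin{definition}[Mild solutions]\label{def:mild}
Let $u_0\in L^2$ and $g\in L^1(0,T;\dot H^{-1})$. A mild solution of \eqref{prob} is a function $u=J^{1-\alpha}w$ such that $w\in L^2_h(\dot H^1)$ for some potential $h$, and
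\begin{equation}\label{integrated}
u(t)=u_0+\int_0^t\bigl(g(s)-A(s)w(s)\bigr)\,ds\quad\text{for }0\le t\le T.
\end{equation}
\end{definition}

Here $w=\partial_t^{1-\alpha}u$, and $w$ keeps this meaning from now on. Since $J^{1-\alpha}$ is injective, \eqref{integrated} is equivalent to
\begin{equation}\label{weq}
w=\omega_\alpha u_0+J^\alpha(g-Aw).
\end{equation}
Any two potentials are dominated by a third, so the solution class is linear. When $\alpha=1$ it is the usual class $L^2(0,T;H_0^1(\Omega))$.

\begin{definition}[Classical solutions]\label{def:classical}
Let $r>0$ and $h=\omega_{\alpha r}$. A classical solution of order $r$ is a function $u=J^{1-\alpha}w$ that satisfies \eqref{integrated}, with $w\in L^2_h(\dot H^2)$ and $u'\in L^2_h(\dot H^0)$.
\end{definition}

The weight $1/h$ is a multiple of $t^{1-\alpha r}$, and it equals $1$ when $r=1/\alpha$. In that case $u=J^{1-\alpha}w\in L^2(0,T;\dot H^2)$, hence $u\in C([0,T];\dot H^1)$. So the classical solutions of \cite{LMS} are exactly those of order $1/\alpha$.

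\section{Technical preliminaries}\label{sec:prelim}

Let $(S_\tau)_{\tau\ge0}$ be the $\alpha$-stable subordinator \cite[Chapter III]{Bertoin}. This is a strictly increasing process with stationary independent increments, $S_0=0$ and
\[
\E e^{-zS_\tau}=e^{-\tau z^\alpha}\quad\text{for }z\ge0.
\]
When $\alpha=1$ it is $S_\tau=\tau$. Its inverse $L_t=\inf\{\tau:S_\tau>t\}$ is finite and continuous in $t$. By an \emph{adapted} process we mean one that is progressively measurable for the completed filtration of $S$.

Since $\E\int_0^\infty e^{-zS_\tau}\,d\tau=z^{-\alpha}$ is the Laplace transform of $\omega_\alpha$, the measure $d\Q=e^{-S_\tau}\,d\tau\,d\mathbb{P}$ is a probability, and under it $S$ has the density $e^{-t}\omega_\alpha(t)$. Let $Y$ be a jointly measurable process that is either nonnegative, or $\Q$-integrable with values in $\mathbb R$ or in some $\dot H^\mu$. We define
\[
\cT Y(t)=\omega_\alpha(t)\,\E_\Q[\,Y\mid S=t\,].
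\]
Equivalently,
\begin{equation}\label{Tdef}
\int_0^\infty\varphi(t)\,\cT Y(t)\,dt=\E\int_0^\infty\varphi(S_\tau)Y(\tau)\,d\tau
\end{equation}
for all Borel functions $\varphi$ for which the right side converges absolutely. The operator $\cT$ is linear and preserves order.

\begin{lemma}\label{lem:T}
Let $Y$ be $\Q$-integrable.
\begin{enumerate}
\item[(a)] We have $\|\cT Y\|_\mu\le\cT\|Y\|_\mu$. If $b(t)$ is a deterministic scalar or operator and $b(S)Y$ is $\Q$-integrable, then $\cT[b(S)Y]=b\,\cT Y$.
\item[(b)] If $N>0$ and $\cT N<\infty$ a.e., then $\|\cT Y\|_\mu^2/\cT N\le\cT[\|Y\|_\mu^2/N]$. Hence
\[
\int_0^\infty\frac{\|\cT Y\|_\mu^2}{\cT N}\,dt\le\E\int_0^\infty\frac{\|Y\|_\mu^2}{N}\,d\tau .
\]
\item[(c)] Let $k\ge0$ be deterministic, with Laplace transform $\hat k$ finite at $1$. Then $\cT k$ has the transform $\hat k(z^\alpha)$. If $Y$ is adapted, then $k*Y$ is $\Q$-integrable and $\cT[k*Y]=\cT k*\cT Y$. In particular,
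\[
\cT\omega_r=\omega_{\alpha r}\quad\text{and}\quad\cT J^1Y=J^\alpha\cT Y .
\]
\item[(d)] $\cT[1/\tau]=\alpha/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) lists standard properties of conditional expectation. Part (b) is the conditional Cauchy--Schwarz inequality, applied to each coefficient $\langle Y,\phi_k\rangle$ and summed.

For (c), take $\varphi(t)=e^{-zt}$ in \eqref{Tdef} with $z\ge1$. This gives the transform of $\cT k$. For $\sigma<\tau$, independence of the increments gives
\[
\E[e^{-zS_\tau}Y(\sigma)]=e^{-(\tau-\sigma)z^\alpha}\,\E[e^{-zS_\sigma}Y(\sigma)],
\]
and likewise with $Y$ replaced by its norm. By Fubini's theorem, the transform of $\cT[k*Y]$ is therefore $\hat k(z^\alpha)$ times that of $\cT Y$.

For (d), note that $S_\tau$ has the law of $\tau^{1/\alpha}S_1$, and that $\int_0^\infty\varphi(\tau^{1/\alpha}S_1)\,d\tau/\tau=\alpha\int_0^\infty\varphi(t)\,dt/t$.
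\end{proof}

Let $D=t\,\partial_t$. If $a$, $Da$, $f$ and $Df$ are integrable on $(0,T)$, then the formula $(a*f)(t)=t\int_0^1a(t-ty)f(ty)\,dy$ shows that
\begin{equation}\label{leibniz}
D(a*f)=\bigl((D+1)a\bigr)*f+a*Df,\qquad DJ^\beta f=J^\beta(D+\beta)f .
\end{equation}
For $b>0$ define the kernels
\[
e_b=\cT[e^{-b\tau}]\quad\text{and}\quad\rho_b=\cT[\omega_{1/2}(\tau)e^{-b\tau}].
\]
Their Laplace transforms are $(z^\alpha+b)^{-1}$ and $(z^\alpha+b)^{-1/2}$. In terms of the Mittag-Leffler functions $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(n\alpha+\beta)$ and $E_\alpha=E_{\alpha,1}$, it follows that
\begin{equation}\label{ML}
e_b(t)=t^{\alpha-1}E_{\alpha,\alpha}(-bt^\alpha),\qquad
J^{1-\alpha}e_b=E_\alpha(-bt^\alpha)=1-bJ^1e_b .
\end{equation}

\begin{lemma}\label{lem:kernels}
With constants $C_j$ and $C_b$ that depend only on their subscripts,
\begin{gather}
|D^je_b|\le C_je_{b/2},\qquad|D^jE_\alpha(-bt^\alpha)|\le\frac{C_j}{1+bt^\alpha}\quad\text{for }j\ge0,\label{Dj}\\
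\int_0^\infty\rho_b\,dt=b^{-1/2},\qquad\rho_b*\rho_b\le C_b\rho_{b/2},\qquad\rho_b*\omega_\alpha\le C_b\omega_\alpha,\label{rho1}\\
\int_0^t(t-s)^{-\beta}\rho_b(s)\,ds\le\frac{C_b\,t^{-\beta}}{1-\beta}\quad\text{for }0\le\beta<1.\label{rho2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ML}, $(D+1-\alpha)e_b=\alpha b\,\partial_be_b$. Differentiating \eqref{Tdef} in $b$ gives $(b\partial_b)^je_b=\cT[(b\partial_b)^je^{-b\tau}]$, and $|(b\partial_b)^je^{-b\tau}|\le C_je^{-b\tau/2}$. This proves the first bound in \eqref{Dj}.

By \eqref{ML}, $y(t)=E_\alpha(-bt^\alpha)$ is nonnegative and nonincreasing. Hence
\[
1=y+bJ^\alpha y\ge(1+b\,\omega_{1+\alpha})y\ge(1+bt^\alpha)y .
\]
Since $|D^jy|=|J^{1-\alpha}(D+1-\alpha)^je_b|\le C_jE_\alpha(-bt^\alpha/2)$, the second bound in \eqref{Dj} follows.

Let $k=\omega_{1/2}e^{-b\tau}$. Then $\int_0^\infty k=b^{-1/2}$, $k*k=e^{-b\tau}\le C_b\omega_{1/2}e^{-b\tau/2}$ and $k*1\le b^{-1/2}$. Applying $\cT$ gives \eqref{rho1}. Also $k\le C_b/\tau$, so $\rho_b\le C_b/t$ by Lemma \ref{lem:T}(d). Using this bound on $(t/2,t)$, and the integral of $\rho_b$ on $(0,t/2)$, we obtain \eqref{rho2}.
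\end{proof}

We shall also use Hardy's inequality: for $\beta>0$ and $0<a\le\infty$,
\begin{equation}\label{hardy}
\int_0^at^{-1-\beta}(J^1f)^2\,dt\le\frac4{\beta^2}\int_0^at^{1-\beta}f^2\,dt .
\end{equation}

\section{Subordination of the solution}\label{sec:sub}

Let $s:[0,\infty)\to[0,\infty)$ be any Borel map, put $\cA(\tau)=A(s(\tau))$, and consider the ordinary parabolic problem
\begin{equation}\label{parab}
U'+\cA(\tau)U=G\quad\text{for }\tau>0,\qquad U(0)=u_0 .
\end{equation}
We recall the variational theory of J.-L. Lions \cite[Chapter XVIII]{DL}. Let $u_0\in L^2$ and $G\in L^1_{\rm loc}([0,\infty);L^2)+L^2_{\rm loc}([0,\infty);\dot H^{-1})$. By \eqref{garding}, problem \eqref{parab} has a unique solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);\dot H^1)$, and
\[
\frac{d}{d\tau}\|U\|^2=2\langle G-\cA U,U\rangle .
\]
For each $\tau$, the Galerkin approximations in $\operatorname{span}\{\phi_1,\dots,\phi_n\}$ converge weakly to $U(\tau)$. If $P(\tau,\sigma)$ denotes the evolution operator and $G\in L^1_{\rm loc}([0,\infty);L^2)$, then
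\begin{equation}\label{duhamel}
U(\tau)=P(\tau,0)u_0+\int_0^\tau P(\tau,\sigma)G(\sigma)\,d\sigma .
\end{equation}

Now take $s(\tau)=S_\tau$ and an adapted process $G$, and solve \eqref{parab} path by path. Each Galerkin approximation is the sum of a Picard series and so is adapted. Hence $U$ is adapted.

\begin{lemma}\label{lem:sub}
Suppose that $U$ is $\Q$-integrable in $\dot H^1$ and that $G$ is $\Q$-integrable in $\dot H^{-1}$. Put
\begin{equation}\label{rep}
w=\cT U\quad\text{and}\quad u(t)=\E\,U(L_t).
\end{equation}
Then $u=J^{1-\alpha}w$, and \eqref{integrated} holds with $g=\cT G$.
\end{lemma}

\begin{proof}
Apply $\cT$ to $U=u_0+J^1(G-A(S)U)$. By Lemma \ref{lem:T}(a) and (c) we get \eqref{weq}, so $J^{1-\alpha}w=u_0+J^1(g-Aw)$. Next take $\varphi=\mathbf 1_{[0,t]}$ in \eqref{Tdef}:
\[
\int_0^t(g-Aw)\,ds=\E\int_0^{L_t}U'(\tau)\,d\tau=\E\,U(L_t)-u_0 .\qedhere
\]
\end{proof}

To produce a prescribed source $g$, choose $r>0$ and use the adapted process
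\[
G^{[r]}(\tau)=\frac{\omega_r(\tau)}{\omega_{\alpha r}(S_\tau)}\,g(S_\tau).
\]
Since $\cT\omega_r=\omega_{\alpha r}$, Lemma \ref{lem:T}(a) gives
\begin{equation}\label{lift}
\cT G^{[r]}=g,\qquad\cT\|G^{[r]}\|_\mu=\|g\|_\mu,\qquad
\E\int_0^\infty\frac{\|G^{[r]}\|_\mu^2}{\omega_r}\,d\tau=\|g\|_{\omega_{\alpha r},\mu}^2 .
\end{equation}
By \eqref{lift} and Lemma \ref{lem:T}(b), an estimate for \eqref{parab} with the weight $1/\omega_r$ yields one for \eqref{prob} with the weight $1/\omega_{\alpha r}$ and the same constant, provided that it is uniform over all maps $s$. The order $\alpha$ does not appear in \eqref{parab}, which is why our constants do not depend on it.

\section{Existence and uniqueness of the mild solution}\label{sec:mild}

\subsection{\emph{A priori} estimates}

The first lemma shows that \eqref{parab} is exponentially stable, uniformly over all maps $s$, although $\cA$ need not be coercive. The logarithmic test function goes back to Boccardo \cite{Boccardo}. See \cite{FGMZ,Lee} for related long-time results when $\alpha=1$.

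\begin{lemma}\label{lem:decay}
The operator $P(\tau,\sigma)$ preserves positivity and does not increase the $L^1(\Omega)$ norm. There are constants $C_0,\lambda_*>0$, depending only on $\Omega$, $\kappa_0$, $\theta$ and $M$, such that
\[
\|P(\tau,\sigma)\phi\|\le C_0e^{-\lambda_*(\tau-\sigma)}\|\phi\|\quad\text{for }0\le\sigma\le\tau .
\]
\end{lemma}

\begin{proof}
A translate of $s$ is again a Borel map, so we may take $\sigma=0$. Let $U=P(\cdot,0)\phi$ with $\|\phi\|=1$. Positivity follows as usual by testing with the negative part of $U$ and using \eqref{garding}.

For $\epsilon>0$ put $\Phi(y)=|y|-\epsilon\log(1+|y|/\epsilon)$ and $\ell=\log(1+|U|/\epsilon)$. Then
\[
\Phi'(y)=\frac y{\epsilon+|y|},\qquad\Phi''(y)=\frac\epsilon{(\epsilon+|y|)^2},\qquad
|\nabla\Phi'(U)|\le\frac{|\nabla U|}{\epsilon+|U|}=|\nabla\ell| .
\]
Since $|\Phi'|\le1$, condition \eqref{formbound} gives $\|\F\Phi'(U)\|\le\theta\kappa_0\|\nabla\ell\|+M|\Omega|^{1/2}$. Therefore
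\[
\langle\cA U,\Phi'(U)\rangle\ge\epsilon\bigl(\kappa_0\|\nabla\ell\|^2-\|\F\Phi'(U)\|\,\|\nabla\ell\|\bigr)
\ge\epsilon\bigl(\tfrac12\nu\|\nabla\ell\|^2-M_0|\Omega|\bigr).
\]
As $\Phi'$ is Lipschitz and $\Phi'(0)=0$, the chain rule applies. With Poincar\'e's inequality it yields
\begin{equation}\label{logest}
\frac d{d\tau}\int_\Omega\Phi(U)\,dx\le\epsilon\bigl(M_0|\Omega|-\tfrac12\nu\lambda_1\|\ell\|^2\bigr).
\end{equation}
Integrating and letting $\epsilon\to0$, we see that $\|U\|_{L^1}$ is nonincreasing.

The embedding $\dot H^1\subset L^2$ is compact, so Ehrling's lemma provides $C_1>0$ such that $(2M_0+1)\|\psi\|^2\le\nu\|\psi\|_1^2+C_1\|\psi\|_{L^1}^2$ on $\dot H^1$. By \eqref{garding} we then have $\frac d{d\tau}\|U\|^2+\|U\|^2\le C_1\|U\|_{L^1}^2$, and so
\begin{equation}\label{twostep}
\|U(a+b)\|^2\le e^{-b}\|U(a)\|^2+C_1\|U(a)\|_{L^1}^2\quad\text{for }a,b\ge0 .
\end{equation}
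In particular, $\|U(\tau)\|\le K:=(1+C_1|\Omega|)^{1/2}$ for all $\tau$.

Define $\delta$ by $C_1\delta^2=1/8$, and suppose that $\|U(\tau)\|_{L^1}>\delta$. The set where $|U(\tau)|>\delta/(2|\Omega|)$ carries mass at least $\delta/2$. By the Cauchy--Schwarz inequality its measure is at least $(\delta/2K)^2$. Hence
\[
\|\ell(\tau)\|\ge\frac\delta{2K}\log\Bigl(1+\frac{\delta}{2|\Omega|\epsilon}\Bigr).
\]
Fix $\epsilon$ so small that this lower bound makes the right side of \eqref{logest} at most $-\epsilon$. Since $0\le\Phi(y)\le|y|$ and $\|\phi\|_{L^1}\le|\Omega|^{1/2}$, we must have $\|U(a)\|_{L^1}\le\delta$ at $a=1+|\Omega|^{1/2}/\epsilon$.

Choose $b$ with $K^2e^{-b}=1/8$. Then \eqref{twostep} gives $\|U(a+b)\|\le1/2$. The numbers $a$, $b$ and $K$ do not depend on $s$ or $\phi$, so we can iterate. This proves the lemma with $C_0=2K$ and $\lambda_*=(\log2)/(a+b)$.
\end{proof}

\begin{lemma}\label{lem:energy}
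If $G=G_1+G_2$, then for every $\tau>0$ the solution of \eqref{parab} satisfies
\[
\max_{[0,\tau]}\|U\|^2+\int_0^\tau\|U\|_1^2\,d\sigma
\le C\biggl[\|u_0\|^2+\Bigl(\int_0^\tau\|G_1\|\,d\sigma\Bigr)^2+\int_0^\tau\|G_2\|_{-1}^2\,d\sigma\biggr].
\]
\end{lemma}

\begin{proof}
Denote the bracket by $R^2$. Let $Z'+(\cA+M_0)Z=G_2$ with $Z(0)=0$. This problem is coercive, so $Z$ is bounded by $CR$ in both $L^\infty(0,\tau;L^2)$ and $L^2(0,\tau;L^2)$. The function $U-Z$ solves \eqref{parab} with the source $G_1+M_0Z$. By \eqref{duhamel}, Lemma \ref{lem:decay} and Young's convolution inequality, it obeys the same two bounds, and hence so does $U$. The energy identity and \eqref{garding} now bound $\int_0^\tau\|U\|_1^2$.
\end{proof}

For uniqueness we need a weighted version of the fractional chain inequality of \cite{Alikhanov}.

\begin{lemma}\label{lem:chain}
Let $h$ be a potential. If $f\in L^2_h(\dot H^{-1})$ and $v=J^\alpha f\in L^2_h(\dot H^1)$, then
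\[
\frac{\|v\|^2}h\le2J^\alpha\Bigl(\frac{\langle f,v\rangle}h\Bigr)\quad\text{a.e. on }(0,T).
\]
\end{lemma}

\begin{proof}
The eigenfunction series for $\langle f,v\rangle/h$ converges in $L^1(0,T)$, so it is enough to treat scalar $f$ and $v$. Write $h=\omega_\alpha+J^\alpha m$, and extend $f$ and $m$ by zero. Define the adapted processes
\[
N=1+J^1\Bigl[\frac{m(S)}{\omega_\alpha(S)}\Bigr],\qquad Z=\frac{f(S)}{h(S)},\qquad Y=J^1(NZ).
\]
By Lemma \ref{lem:T}, $\cT N=h$, $\cT[NZ]=f$ and $\cT Y=J^\alpha f$.

We check that $YZ$ is $\Q$-integrable. We have $\cT|YZ|\le|f|\,J^\alpha|f|/h$. On $(0,T)$, the kernel $\omega_{2\alpha}$ is at most a multiple of $\omega_\alpha$, so $J^\alpha h$ is at most a multiple of $h$. The inequality $(J^\alpha|f|)^2\le(J^\alpha h)\,J^\alpha(f^2/h)$ thus shows that $(J^\alpha|f|)^2/h\in L^1(0,T)$. Hence $\cT|YZ|\in L^1(0,\infty)$.

Since $N$ is nondecreasing, $(Y^2/N)'\le2YZ$, and so $Y^2/N\le2J^1(YZ)$. Lemma \ref{lem:T} now gives
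\[
v^2/h\le\cT[Y^2/N]\le2J^\alpha\cT[YZ]=2J^\alpha(fv/h).\qedhere
\]
\end{proof}

\subsection{The mild solution}

\begin{theorem}\label{thm:mild}
Let $0<\alpha\le1$, $u_0\in L^2$ and $g=g_1+g_2$, where $g_1\in L^1(0,T;L^2)$ and $g_2\in L^2_{\omega_\alpha}(\dot H^{-1})$. Then \eqref{prob} has a unique mild solution $u$. It belongs to $C([0,T];L^2)$ and is given by \eqref{rep} with $G=G^{[1]}$. Moreover:
\begin{enumerate}
\item[(a)] If $g_1=0$, then
\begin{equation}\label{energy}
\max_{[0,T]}\|u\|^2+\|\partial_t^{1-\alpha}u\|_{\omega_\alpha,1}^2\le C\bigl(\|u_0\|^2+\|g\|_{\omega_\alpha,-1}^2\bigr).
\end{equation}
\item[(b)] If $g_2=0$, then with $C_0$ and $\lambda_*$ from Lemma \ref{lem:decay},
\[
\|u(t)\|\le C_0E_\alpha(-\lambda_*t^\alpha)\|u_0\|+C_0\int_0^tE_\alpha\bigl(-\lambda_*(t-s)^\alpha\bigr)\|g(s)\|\,ds .
\]
Also $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}+\int_0^t\|g\|_{L^1}\,ds$. If $u_0\ge0$ and $g\ge0$, then $u\ge0$ and $\partial_t^{1-\alpha}u\ge0$.
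\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Uniqueness.} Let $u_0=0$ and $g=0$. By \eqref{weq}, $w=J^\alpha(-Aw)$. Lemma \ref{lem:chain} and \eqref{garding} show that $y=\|w\|^2/h\in L^1(0,T)$ satisfies $y\le2M_0J^\alpha y$. Iterating, $y\le(2M_0)^nJ^{n\alpha}y$, which tends to zero in $L^1(0,T)$. So $w=0$.

\emph{Existence.} We prove slightly more than is stated: \eqref{rep} gives the mild solution for \emph{any} adapted $G_1$ and $G_2$ such that $G=G_1+G_2$ satisfies
\begin{equation}\label{anylift}
\cT G=g,\qquad\E\int_0^\infty\|G_1\|\,d\tau<\infty,\qquad\E\int_0^\infty\|G_2\|_{-1}^2\,d\tau<\infty .
\end{equation}
By \eqref{lift}, $G^{[1]}$ has such a decomposition.

Write $U=U_1+U_2$, where $U_1$ has the data $(0,G_1)$ and $U_2$ has the data $(u_0,G_2)$. Put $N=1+J^1\|G_1\|$. This process is $\Q$-integrable, and $h=\cT N=\omega_\alpha+J^\alpha\cT\|G_1\|$ is a potential. Lemma \ref{lem:energy} gives $I(\tau):=\int_0^\tau\|U_1\|_1^2\le CN(\tau)^2$, so integration by parts yields
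\[
\int_0^\tau\frac{\|U_1\|_1^2}N\,d\sigma=\frac{I(\tau)}{N(\tau)}+\int_0^\tau\frac{IN'}{N^2}\,d\sigma\le2CN(\tau).
\]
We have $\E N(\infty)<\infty$, $N\ge1$ and, by Lemma \ref{lem:energy}, $\E\int_0^\infty\|U_2\|_1^2<\infty$. Hence $\E\int_0^\infty\|U\|_1^2/N\,d\tau<\infty$.

By the Cauchy--Schwarz inequality, $U$ is $\Q$-integrable in $\dot H^1$, so Lemma \ref{lem:sub} applies. Lemma \ref{lem:T}(b) shows that $w\in L^2_h(\dot H^1)$. Thus $u$ is a mild solution. It is continuous in $L^2$ by dominated convergence, since $U$ and $L$ are continuous and $\E\sup_\tau\|U\|<\infty$.

\emph{Estimates.} Take $G=G^{[1]}$. In case (a), Lemma \ref{lem:T}(b) with $N=1$ bounds the left side of \eqref{energy} by
\[
\E\sup_\tau\|U\|^2+\E\int_0^\infty\|U\|_1^2\,d\tau .
\]
Now use Lemma \ref{lem:energy} and \eqref{lift}.

In case (b), Lemma \ref{lem:decay} gives $\|U\|\le C_0e^{-\lambda_*\tau}\|u_0\|+C_0e^{-\lambda_*\tau}*\|G\|$. Applying $\cT$ we get
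\[
\|w\|\le C_0e_{\lambda_*}\|u_0\|+C_0e_{\lambda_*}*\|g\| .
\]
Apply $J^{1-\alpha}$ and use \eqref{ML} to obtain the decay estimate. Positivity of $u$ and $w$ is inherited from $U$. Finally,
\[
\|u(t)\|_{L^1}\le\|u_0\|_{L^1}+\E\int_0^{L_t}\|G\|_{L^1}\,d\tau=\|u_0\|_{L^1}+\int_0^t\|g\|_{L^1}\,ds .\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}\upshape
(i) When $g=0$, Theorem \ref{thm:mild}(b) and \eqref{Dj} give $\|u(t)\|\le C(1+t^\alpha)^{-1}\|u_0\|$. For $\alpha<1$, no force produces a faster rate for nonnegative data. Indeed, if $0\le u_0\ne0$, then $w\ge0$, and so $u(t)\ge\omega_{1-\alpha}(t)\int_0^1w\,ds$ for $t\ge1$. The last integral equals $J^\alpha u(1)$, which is nonzero.

(ii) If $\theta=1$, then \eqref{energy} can fail for every $\alpha$ and $T$, whatever the constant. For $\alpha=1$ this threshold is familiar from \cite{KS}. Let $\Omega$ be the unit ball with $d\ge3$, and let $\kappa=I$, $a=(d-2)/2$ and $\F=-ax/|x|^2$. Then \eqref{formbound} holds with $\theta=1$ and $M=0$. For $0<b<a$, the function $\psi_b=|x|^{-b}-1\in\dot H^1$ satisfies
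\[
\nabla\psi_b-\F\psi_b=(a-b)|x|^{-b-2}x-a|x|^{-2}x,\qquad\int_\Omega|x|^{-2b-2}\,dx=\frac{c_d}{a-b}.
\]
As $b\to a$, the sum $\|\psi_b\|+\|A\psi_b\|_{-1}$ stays bounded while $\|\psi_b\|_1\to\infty$. Now $u=t\psi_b$ is a mild solution with $u_0=0$, $w=\omega_{1+\alpha}\psi_b$ and $g=\psi_b+\omega_{1+\alpha}A\psi_b$. The right side of \eqref{energy} stays bounded and the left side does not.
\end{remark}

\begin{remark}\upshape
Let $\kappa$ be a constant scalar and let $\F$ be bounded. Then uniqueness holds among all solutions of \eqref{integrated} with $w\in L^1(0,T;\dot H^1)$. To see this, note that for zero data \eqref{weq} gives $\langle w,\phi_k\rangle=e_{\kappa\lambda_k}*\langle\F w,\nabla\phi_k\rangle$. Since $\lambda_k^{1/2}e_{\kappa\lambda_k}\le C\,\cT\omega_{1/2}=C\omega_{\alpha/2}$, we get $\|w\|\le CJ^{\alpha/2}\|w\|$, and so $w=0$.

If in addition $\nabla\cdot\F$ is bounded and $g\in L^1(0,T;L^2)$, then \eqref{integrated} shows that $J^\alpha u\in C([0,T];\dot H^2)$. Under the hypotheses of \cite[Theorem 5.3]{LMS}, an integration by parts in $t$ therefore shows that $u$ is also a mild solution in the sense of that paper.
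\end{remark}

\section{Existence and uniqueness of the classical solution}\label{sec:classical}

In this section we add a hypothesis of spatial regularity.

\begin{assumption}\label{ass:strong}
Each $A(t)$ maps $\dot H^2$ into $L^2$, and there are constants $\nu_1,M_1>0$ such that
\[
\|A(t)\phi\|\le M_1\|\phi\|_2\quad\text{and}\quad\langle A(t)\phi,-\Delta\phi\rangle\ge\nu_1\|\phi\|_2^2-M_1\|\phi\|^2 .
\]
\end{assumption}

This holds if $\kappa$ is scalar and $\nabla\kappa$, $\F$ and $\nabla\cdot\F$ are bounded, because then $A\phi=-\kappa\Delta\phi+(\F-\nabla\kappa)\cdot\nabla\phi+(\nabla\cdot\F)\phi$. No continuity in $t$ is required.

\subsection{\emph{A priori} estimates}

Suppose that $u_0\in\dot H^1$ and $G\in L^2_{\rm loc}([0,\infty);L^2)$. Testing the Galerkin equations with $-\Delta U$, as in \cite[Section 7.1.3]{Evans}, shows that $\Delta U$ and $U'$ belong to $L^2_{\rm loc}([0,\infty);L^2)$ and that
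\begin{equation}\label{H1energy}
\frac d{d\tau}\|U\|_1^2+\nu_1\|U\|_2^2\le2M_1\|U\|^2+\nu_1^{-1}\|G\|^2 .
\end{equation}
Part (a) of the next lemma is a weighted maximal regularity estimate of the type proved in \cite{PS} for autonomous problems.

\begin{lemma}\label{lem:maxreg}
Let $U$ solve \eqref{parab}.
\begin{enumerate}
\item[(a)] Let $r\ge r_0>0$, and suppose that $r<2$ or $u_0=0$. Then, with $C$ depending also on $r_0$,
\[
\int_0^\infty\tau^{1-r}\|U\|_2^2\,d\tau\le C\biggl(\frac{\|u_0\|_r^2}{2-r}+\int_0^\infty\tau^{1-r}\|G\|^2\,d\tau\biggr),
\]
where the first term on the right is omitted if $u_0=0$.
\item[(b)] If $G=0$, then $\int_0^\infty\tau\|U\|_2^2\,d\tau\le C\|u_0\|^2$. Moreover,
\[
\|P(\tau,\sigma)\phi\|_1\le C\omega_{1/2}(\tau-\sigma)e^{-\lambda_*(\tau-\sigma)/2}\|\phi\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) First let $u_0=0$. By truncation and lower semicontinuity, we may assume that $G$ has compact support in $(0,\infty)$. Put $y=e^{-\lambda_*\tau}*\|G\|$. Then $\|U\|\le C_0y$ by Lemma \ref{lem:decay}, and $(y^2)'+\lambda_*y^2\le\|G\|^2/\lambda_*$. Define
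\[
Q=\|U\|_1^2+\lambda_*^{-1}(2M_1C_0^2+\nu_1)y^2\quad\text{and}\quad R^2=\|U\|_2^2+y^2 .
\]
By \eqref{H1energy} and the inequality $\|U\|_1^2\le\|U\|\,\|U\|_2$,
\[
Q'+\nu_1R^2\le C\|G\|^2\quad\text{and}\quad Q\le CyR .
\]
Since $Q$ vanishes near $0$, multiplying by $\tau^{1-r}$ and integrating gives, for any $a>0$,
\[
\nu_1\int_0^a\tau^{1-r}R^2\,d\tau\le C\int_0^a\tau^{1-r}\|G\|^2\,d\tau+(1-r)\int_0^a\tau^{-r}Q\,d\tau .
\]
If $r\ge1$ we discard the last term. If $r<1$ we use
\[
\tau^{-r}Q\le\tfrac12\nu_1\tau^{1-r}R^2+C\tau^{-1-r}y^2,
\]
absorb the first part, and apply \eqref{hardy} with $y\le J^1\|G\|$ to the second.

Now let $r<2$ and $u_0\in\dot H^r$. The function $U_0=e^{\tau\Delta}u_0$ satisfies
\[
\int_0^\infty\tau^{1-r}\|U_0\|_2^2\,d\tau=2^{r-2}\Gamma(2-r)\|u_0\|_r^2\le\frac{2\|u_0\|_r^2}{2-r}.
\]
Apply the case already proved to $U-U_0$, whose source is $G-(\cA+\Delta)U_0$.

(b) By density we may take $u_0\in\dot H^1$. Multiply \eqref{H1energy} by $\tau$ and integrate. Lemmas \ref{lem:decay} and \ref{lem:energy} give
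\[
\tau\|U(\tau)\|_1^2+\nu_1\int_0^\tau\sigma\|U\|_2^2\,d\sigma\le\int_0^\infty\bigl(\|U\|_1^2+2M_1\sigma\|U\|^2\bigr)\,d\sigma\le C\|u_0\|^2 .
\]
To bound $P(\tau,\sigma)$, use Lemma \ref{lem:decay} on the first half of $[\sigma,\tau]$ and this estimate on the second half.
\end{proof}

\subsection{The classical solution}

\begin{theorem}\label{thm:classical}
Let Assumption \ref{ass:strong} hold. Let $0<\alpha\le1$, $r\ge r_0>0$, $h=\omega_{\alpha r}$, $u_0\in L^2$ and $g\in L^2_h(\dot H^0)$. Then \eqref{prob} has a classical solution of order $r$ if and only if
\begin{equation}\label{iff}
u_0=0,\qquad\text{or}\qquad r<2\ \text{ and }\ u_0\in\dot H^r .
\end{equation}
This solution is unique, coincides with the mild solution, and satisfies
\begin{equation}\label{twosided}
c\biggl(\frac{\|u_0\|_r^2}{2-r}+\|g\|_{h,0}^2\biggr)\le\|u'\|_{h,0}^2+\|\partial_t^{1-\alpha}u\|_{h,2}^2\le C\biggl(\frac{\|u_0\|_r^2}{2-r}+\|g\|_{h,0}^2\biggr).
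\end{equation}
The terms in $u_0$ are omitted when $u_0=0$. The constants $C$ and $c>0$ may depend on $r_0$, and $c$ also on $\min(T,1)$, but neither depends on $\alpha$ or $r$.

Furthermore, for any $u_0\in L^2$ and $g=0$, the mild solution satisfies
\begin{equation}\label{rough}
\int_0^Tt\bigl(\|u'\|^2+\|\partial_t^{1-\alpha}u\|_2^2\bigr)\,dt\le C\alpha\|u_0\|^2 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Assume \eqref{iff}. Since $g\in L^1(0,T;L^2)$, the process $G=G^{[r]}$ satisfies \eqref{anylift} with $G_2=0$. So \eqref{rep} represents the mild solution. By Lemma \ref{lem:T}(b) with $N=\omega_r$, Lemma \ref{lem:maxreg}(a) and \eqref{lift},
\[
\|w\|_{h,2}^2\le\E\int_0^\infty\frac{\|U\|_2^2}{\omega_r}\,d\tau\le C\biggl(\frac{\Gamma(r)}{2-r}\|u_0\|_r^2+\|g\|_{h,0}^2\biggr).
\]
Since $u'=g-Aw$, and $\Gamma$ is bounded on $[r_0,2]$, the upper bound in \eqref{twosided} follows. The same argument with $N=1/\tau$, using Lemmas \ref{lem:T}(d) and \ref{lem:maxreg}(b), proves \eqref{rough}.

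\emph{Uniqueness.} Let $u$ be a classical solution of order $r$. By \eqref{weq}, $\|w\|\le(1+\|u_0\|)\tilde h$, where $\tilde h=\omega_\alpha+J^\alpha\|u'\|$ is a potential. Hence $\|w\|_1^2/\tilde h\le(1+\|u_0\|)\|w\|_2$, which is integrable. So $u$ is the mild solution.

\emph{Necessity.} Let $u$ be a classical solution of order $r$, and let a subscript $k$ denote the inner product with $\phi_k$. Computing $J^1u_k$ in two ways gives
\[
t\,u_{0k}=J^{2-\alpha}w_k(t)-J^2u_k'(t).
\]
Put $a=\lambda_1\min(T,1)$ and $t_k=(a/\lambda_k)^{1/\alpha}$, so that $t_k\le T$. Since $\omega_{2-\alpha}(t)\le2t^{1-\alpha}$,
\[
t^\alpha|u_{0k}|\le J^1f_k(t)\quad\text{for }0<t\le t_k,\qquad\text{where }f_k=2|w_k|+t_k^\alpha|u_k'| .
\]
Square this, multiply by $\alpha t^{-1-\alpha r}$, integrate over $(0,t_k)$ and use \eqref{hardy} with $\beta=\alpha r$:
\[
u_{0k}^2\,\alpha\int_0^{t_k}t^{\alpha(2-r)-1}\,dt\le\frac4{r\,\Gamma(1+\alpha r)}\int_0^T\frac{f_k^2}h\,dt<\infty .
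\]
If $r\ge2$, the integral on the left diverges, so $u_{0k}=0$ for every $k$. If $r<2$, the left side equals $u_{0k}^2(a/\lambda_k)^{2-r}/(2-r)$. Multiplying by $\lambda_k^2$ and summing, we obtain
\[
\frac{a^{2-r}}{2-r}\|u_0\|_r^2\le\frac{C}{r}\bigl(\|w\|_{h,2}^2+a^2\|u'\|_{h,0}^2\bigr).
\]
This proves \eqref{iff}. Together with $g=u'+Aw$, it also gives the lower bound in \eqref{twosided}.
\end{proof}

The choice $r=1$ gives classical solutions with the weight $t^{1-\alpha}$ for every $\alpha\in(0,1]$ and every $u_0\in H_0^1(\Omega)$. The choice $r=1/\alpha$, $r_0=1$ gives the sharp form of \cite[Theorem 6.7]{LMS}.

\begin{corollary}\label{cor:classical}
Let Assumption \ref{ass:strong} hold, and let $u_0\in L^2$ and $g\in L^2(0,T;L^2)$. A solution with $u'\in L^2(0,T;L^2)$ and $\partial_t^{1-\alpha}u\in L^2(0,T;\dot H^2)$ exists if and only if either $u_0=0$, or $\alpha>1/2$ and $u_0\in\dot H^{1/\alpha}$. In that case
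\[
\int_0^T\bigl(\|u'\|^2+\|\partial_t^{1-\alpha}u\|_2^2\bigr)\,dt\ \asymp\ \frac{\|u_0\|_{1/\alpha}^2}{2\alpha-1}+\int_0^T\|g\|^2\,dt,
\]
with implied constants that are independent of $\alpha\in(0,1]$ and of $T\ge1$. Moreover, $\max_{[0,T]}\|u\|_1^2$ is at most $C(1+T)$ times the right side.
\end{corollary}

\begin{proof}
Only the last claim remains. It follows from
\[
\|u(t)\|_1^2\le\|u_0\|_1^2+2\|u'\|_{L^2(0,T;L^2)}\|u\|_{L^2(0,T;\dot H^2)}
\]
and $\|u\|_{L^2(0,T;\dot H^2)}\le\omega_{2-\alpha}(T)\|w\|_{L^2(0,T;\dot H^2)}$.
\end{proof}

\section{Regularity of the solution}\label{sec:reg}

In this section $\kappa>0$ is a constant scalar. Recall that $D=t\,\partial_t$.

\begin{assumption}[Order $n$]\label{ass:reg}
There is a constant $M_2$ such that $|D^j\F|+|\nabla\cdot D^j\F|\le M_2$ on $(0,T)\times\Omega$ for $0\le j\le n$. The function
\[
\gamma_n(t):=\sum_{j=0}^nt^j\|g^{(j)}(t)\|
\]
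is integrable on $(0,T)$.
\end{assumption}

Any $\F\in W^{n,\infty}(0,T;W^{1,\infty}(\Omega))$ is admissible, and the assumption implies Assumptions \ref{ass:basic} and \ref{ass:strong}. The constants below depend on $\F$ and $T$ only through $M_2$.

Put $B(t)\phi=\nabla\cdot(\F(t)\phi)$ and $f=g-Bw$. Then $\|(D^jB)\phi\|\le C\|\phi\|_1$ for $j\le n$. Define operators $\cR(t)$ and $\cE(t)$ by
\[
\cR(t)\phi_k=e_{\kappa\lambda_k}(t)\phi_k\quad\text{and}\quad\cE(t)\phi_k=E_\alpha(-\kappa\lambda_kt^\alpha)\phi_k .
\]
Solving \eqref{weq} mode by mode, we find that the mild solution satisfies
\begin{equation}\label{varconst}
w=\cR u_0+\cR*f\quad\text{and}\quad u=\cE u_0+\cE*f .
\end{equation}
If $0<b\le\kappa\lambda_1/4$, then $\lambda_k^{1/2}e^{-\kappa\lambda_k\tau/2}\le C\omega_{1/2}(\tau)e^{-b\tau}$. So \eqref{Dj} gives, for $0\le\mu\le2$,
\begin{equation}\label{REbounds}
\|D^j\cR(t)\phi\|_1\le C\rho_b(t)\|\phi\|\quad\text{and}\quad\|D^j\cE(t)\phi\|_\mu\le Ct^{-\alpha\mu/2}\|\phi\| .
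\end{equation}

\begin{lemma}\label{lem:w}
Let Assumption \ref{ass:reg} hold with order $n$, and let $u_0\in L^2$. Then $D^jw\in L^1(0,T;\dot H^1)$ for $0\le j\le n$. There is $b>0$, independent of $\alpha$ and $T$, such that
\begin{equation}\label{wbound}
\|D^jw\|_1\le C\bigl(\rho_b\|u_0\|+\rho_b*\gamma_j\bigr)\quad\text{a.e. on }(0,T),\text{ for }0\le j\le n.
\end{equation}
\end{lemma}

\begin{proof}
Start with $b=\min(\lambda_*/2,\kappa\lambda_1/4)$, and put $\cK v=\cR*(Bv)$. Let $X_n$ be the Banach space of functions $v$ with $D^jv\in L^1(0,T;\dot H^1)$ for $j\le n$. By \eqref{leibniz} and \eqref{REbounds},
\[
\|D^j\cK v\|_1\le C\rho_b*\sum_{i\le j}\|D^iv\|_1 .
\]
Since $\hat\rho_b(z)\to0$ as $z\to\infty$, the operator $\cK$ is a contraction on $X_n$ in the equivalent norm $\sum_{j\le n}\int_0^Te^{-zt}\|D^jv\|_1\,dt$ when $z$ is large. Hence the equation
\begin{equation}\label{fixed}
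w+\cK w=\cR u_0+\cR*g
\end{equation}
has exactly one solution in $X_0$, and that solution lies in $X_n$. By \eqref{varconst} it is $\partial_t^{1-\alpha}u$. This argument is only qualitative, so the size of $z$ does not affect our constants.

For $j=0$, take $G=G^{[1]}$. By \eqref{duhamel} and Lemma \ref{lem:maxreg}(b), $\|U\|_1\le Ck\|u_0\|+Ck*\|G\|$, where $k=\omega_{1/2}e^{-b\tau}$. Applying $\cT$ gives \eqref{wbound}.

Now let $1\le j\le n$, and assume \eqref{wbound} for all smaller indices. Put $v=D^jw+\cK D^jw$. Apply $D^j$ to \eqref{fixed} and expand using \eqref{leibniz}. The only term of $D^j\cK w$ that contains $D^jw$ is $\cK D^jw$. So \eqref{REbounds} and \eqref{rho1} give
\[
\|v\|_1\le C\rho_b\|u_0\|+C\rho_b*\Bigl(\gamma_j+\sum_{i<j}\|D^iw\|_1\Bigr)\le C\bigl(\rho_{b/2}\|u_0\|+\rho_{b/2}*\gamma_j\bigr).
\]
The function $y=D^jw-v$ satisfies $y+\cK y=\cR*(-Bv)$. This is \eqref{fixed} for the data $(0,-Bv)$, so the case $j=0$ gives $\|y\|_1\le C\rho_b*\|v\|_1$. By \eqref{rho1} again, \eqref{wbound} holds for $j$ with $b$ replaced by $b/4$. Since $\rho_b$ increases as $b$ decreases, the bounds for smaller indices remain valid.
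\end{proof}

\begin{theorem}\label{thm:reg}
Let $0<\alpha\le1$, $q\ge1$, $r,\mu\in[0,2]$ and $u_0\in\dot H^r$. Let $u$ be the mild solution of \eqref{prob}.
\begin{enumerate}
\item[(a)] If Assumption \ref{ass:reg} holds with order $q$, and $\alpha\mu<2$, then for almost all $t\in(0,T)$,
\[
t^q\|u^{(q)}(t)\|_\mu\le\frac C{2-\alpha\mu}\biggl(t^{\alpha(r-\mu)/2}\|u_0\|_r+\int_0^t(t-s)^{-\alpha\mu/2}\gamma_q(s)\,ds\biggr).
\]
\item[(b)] If Assumption \ref{ass:reg} holds with order $q+1$, then for all $t\in(0,T]$,
\[
t^q\|u^{(q)}(t)\|_\mu\le Ct^{-\alpha\mu/2}\biggl(t^{\alpha r/2}\|u_0\|_r+\int_0^t\gamma_{q+1}(s)\,ds\biggr).
\]
\end{enumerate}
Both estimates also hold for $q=0$ when $r\le\mu$. The constant $C$ depends only on $\Omega$, $\kappa$, $M_2$ and $q$.
\end{theorem}

\begin{proof}
We have $t^qu^{(q)}=D(D-1)\cdots(D-q+1)u$, so it suffices to estimate $D^ju$ for $j\le q$. Put $\beta=\alpha\mu/2$. We first treat $r=0$.

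\emph{Part (a) with $r=0$.} By Lemma \ref{lem:w},
\begin{equation}\label{fbound}
\|D^jf\|\le C\bigl(\rho_b\|u_0\|+\gamma_j+\rho_b*\gamma_j\bigr)
\end{equation}
for all $j$ up to the order of the assumption. Apply $D^j$ to the second formula in \eqref{varconst}. By \eqref{leibniz} and \eqref{REbounds}, for $j\le q$,
\begin{equation}\label{inter}
\|D^ju(t)\|_\mu\le Ct^{-\beta}\|u_0\|+C\int_0^t(t-s)^{-\beta}\bigl(\rho_b\|u_0\|+\gamma_q+\rho_b*\gamma_q\bigr)(s)\,ds .
\end{equation}
The claim follows from \eqref{rho2}. When $\mu=0$, the same formula shows that $D^ju$ is continuous in $L^2$ on $(0,T]$.

\emph{Part (b) with $r=0$.} Put $\Theta(t)=\|u_0\|+\int_0^t\gamma_{q+1}\,ds$, which is nondecreasing. By the case $\mu=0$ of part (a), and by \eqref{fbound} and \eqref{rho1},
\[
\|D^ju(t)\|+\int_0^t\|D^jf\|\,ds\le C\Theta(t)\quad\text{for }j\le q+1 .
\]
Let $W=J^\alpha u=J^1w$. Equation \eqref{integrated} reads $\kappa\Delta W=u-u_0-J^1f$, and $D^jJ^1f=J^1(D+1)^jf$. Hence, for $j\le q+1$, the function $D^jW$ is continuous in $\dot H^2$ on $(0,T]$ and $\|D^jW(t)\|_2\le C\Theta(t)$.

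Next, $tu=DJ^1u=DJ^{1-\alpha}W$, so \eqref{leibniz} gives
\[
t\,D^ju=(D-1)^j(tu)=J^{1-\alpha}(D-\alpha)^j(D+1-\alpha)W .
\]
Since $J^{1-\alpha}1\le2t^{1-\alpha}$, we conclude that $\|D^ju(t)\|_2\le Ct^{-\alpha}\Theta(t)$ for $j\le q$. The inequality $\|\phi\|_\mu\le\|\phi\|^{1-\mu/2}\|\phi\|_2^{\mu/2}$ covers the remaining values of $\mu$.

\emph{General $r$.} Fix $t$, and let $\psi$ be the projection of $u_0$ onto the eigenfunctions with $\lambda_k\le t^{-\alpha}$. Only countably many functions $\psi$ arise, so exceptional null sets cause no difficulty. We have
\[
\|u_0-\psi\|+t^\alpha\|\psi\|_2\le2t^{\alpha r/2}\|u_0\|_r .
\]
The function $u-\psi$ is the mild solution with the initial value $u_0-\psi$ and the source $g-\omega_\alpha A\psi$. Changing the source in this way adds at most $C\omega_\alpha\|\psi\|_2$ to $\gamma_n$.

In \eqref{inter}, by \eqref{rho1}, the extra term contributes at most
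\[
C\,\Gamma(1-\beta)\,\omega_{1+\alpha-\beta}(t)\|\psi\|_2\le\frac{C}{1-\beta}\,t^{\alpha-\beta}\|\psi\|_2 .
\]
In $\Theta(t)$ it contributes at most $Ct^\alpha\|\psi\|_2$. Thus $D^j(u-\psi)$ satisfies the stated bounds for $j\le q$. If $q\ge1$, then $(u-\psi)^{(q)}=u^{(q)}$ and the proof is complete. If $q=0$ and $r\le\mu$, we add the estimate $\|\psi\|_\mu\le t^{\alpha(r-\mu)/2}\|u_0\|_r$.
\end{proof}

The last result puts these bounds in the form used in numerical analysis.

\begin{corollary}\label{cor:reg}
Let $q\ge1$, $\eta>0$, $0\le r\le2$ and $u_0\in\dot H^r$. Suppose that Assumption \ref{ass:reg} holds with order $q+1$, and that $\|g^{(j)}(t)\|\le M_gt^{\eta-1-j}$ for $0\le j\le q+1$. Then, for all $0<\alpha\le1$ and $0<t\le T$,
\[
t^q\bigl(\|u^{(q)}(t)\|+t^{\alpha/2}\|\nabla u^{(q)}(t)\|+t^\alpha\|\Delta u^{(q)}(t)\|\bigr)\le C\bigl(t^{\alpha r/2}\|u_0\|_r+\eta^{-1}M_gt^\eta\bigr).
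\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:reg}(b) with $\mu=0,1,2$, and note that $\gamma_{q+1}(s)\le(q+2)M_gs^{\eta-1}$.
\end{proof}

For $r=2$, the terms in $u_0$ improve those of \cite[Theorem 7.3]{LMS} by the factor $t^{\alpha-1/2}$, and the restriction $\alpha>1/2$ is gone. The powers of $t$ agree with those in \cite{MMAK2}, but the constant is now independent of $\alpha$.

\begin{thebibliography}{99}

\bibitem{Alikhanov} A. A. Alikhanov, A priori estimates for solutions of boundary value problems for fractional-order equations, \emph{Differ. Equ.} 46 (2010), 660--666.

\bibitem{BM} B. Baeumer and M. M. Meerschaert, Stochastic solutions for fractional Cauchy problems, \emph{Fract. Calc. Appl. Anal.} 4 (2001), 481--500.

\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{Boccardo} L. Boccardo, Some developments on Dirichlet problems with discontinuous coefficients, \emph{Boll. Unione Mat. Ital.} (9) 2 (2009), 285--297.

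\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{DK} H. Dong and D. Kim, $L_p$-estimates for time fractional parabolic equations with coefficients measurable in time, \emph{Adv. Math.} 345 (2019), 289--345.

\bibitem{Evans} L. C. Evans, \emph{Partial Differential Equations}, 2nd ed., American Mathematical Society, 2010.

\bibitem{FGMZ} F. Farroni, L. Greco, G. Moscariello and G. Zecca, Nonlinear evolution problems with singular coefficients in the lower order terms, arXiv:2011.06614.

\bibitem{Fritz} M. Fritz, Well-posedness and simulation of weak solutions to the time-fractional Fokker--Planck equation with general forcing, arXiv:2307.16615.

\bibitem{HLS} B. I. Henry, T. A. M. Langlands and P. Straka, Fractional Fokker--Planck equations for subdiffusion with space- and time-dependent forces, \emph{Phys. Rev. Lett.} 105 (2010), 170602.

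\bibitem{KS} V. F. Kovalenko and Yu. A. Semenov, $C_0$-semigroups in $L^p(\mathbb R^d)$ and $\hat C(\mathbb R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$, \emph{Theory Probab. Appl.} 35 (1990), 443--453.

\bibitem{KP} N. V. Krylov and E. Priola, Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 1089--1126.

\bibitem{LMS} K.-N. Le, W. McLean and M. Stynes, Existence, uniqueness and regularity of the solution of the time-fractional Fokker--Planck equation with general forcing, \emph{Commun. Pure Appl. Anal.} 18 (2019), 2765--2787; arXiv:1902.02564.

\bibitem{Lee} H. Lee, A weighted semigroup approach to exponential stability in linear parabolic equations, arXiv:2609.05173.

\bibitem{MZ} M. Magdziarz and T. Zorawik, Stochastic representation of fractional subdiffusion equation. The case of infinitely divisible waiting times, L\'evy noise and space-time-dependent coefficients, arXiv:1509.09051.

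\bibitem{McLean} W. McLean, Regularity of solutions to a time-fractional diffusion equation, \emph{ANZIAM J.} 52 (2010), 123--138.

\bibitem{MM} W. McLean and K. Mustapha, Uniform stability for a spatially-discrete, subdiffusive Fokker--Planck equation, arXiv:2012.13860.

\bibitem{MMAK1} W. McLean, K. Mustapha, R. Ali and O. Knio, Well-posedness of time-fractional advection-diffusion-reaction equations, \emph{Fract. Calc. Appl. Anal.} 22 (2019), 918--944; arXiv:1810.04836.

\bibitem{MMAK2} W. McLean, K. Mustapha, R. Ali and O. M. Knio, Regularity theory for time-fractional advection-diffusion-reaction equations, \emph{Comput. Math. Appl.} 79 (2020), 947--961; arXiv:1902.00850.

\bibitem{PZ} L. Peng and Y. Zhou, The existence of mild and classical solutions for time fractional Fokker--Planck equations, \emph{Monatsh. Math.} 199 (2022), 377--410.

\bibitem{PS} J. Pr\"uss and G. Simonett, Maximal regularity for evolution equations in weighted $L_p$-spaces, \emph{Arch. Math.} 82 (2004), 415--431.

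\bibitem{VZ} V. Vergara and R. Zacher, Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods, \emph{SIAM J. Math. Anal.} 47 (2015), 210--239.

\bibitem{WMW} A. Weron, M. Magdziarz and K. Weron, Modeling of subdiffusion in space-time-dependent force fields beyond the fractional Fokker--Planck equation, \emph{Phys. Rev. E} 77 (2008), 036704.

\bibitem{Zacher} R. Zacher, Maximal regularity of type $L_p$ for abstract parabolic Volterra equations, \emph{J. Evol. Equ.} 5 (2005), 79--103.

\end{thebibliography}

\end{document}
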